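\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}

\begin{document}
\title[Travelling waves in a planar random environment]{Branching Brownian motion in a random environment and uniqueness of travelling waves in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the F-KPP equation whose branching rate is a bounded stationary ergodic field on $\R^d$. In every dimension, we identify the travelling waves of supercritical speed with Laplace transforms of limits of additive martingales and find their asymptotics. In the plane, we prove that a stationary wave is unique up to time shift and is a function of the environment. No mixing is assumed. For isotropic planar environments, we determine which supercritical speeds occur. For each of them the wave is almost surely unique among all entire solutions with the same asymptotic speed and direction, and it attracts exponentially decaying initial data.
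\end{abstract}
\maketitle

\section{Introduction}

By McKean's formula \cite{Mc}, solutions of the F-KPP equation
\begin{equation}\label{KPP}
\partial_t u=\tfrac12\Delta u+g(x)\,(f(u)-u),\qquad 0\le u\le 1,
\end{equation}
are expectations of products over the particles of a branching Brownian motion (BBM) with branching rate $g$ and offspring generating function $f$. For constant $g$ on the line, Harris \cite{Harris} and Kyprianou \cite{Ky} used this to derive the existence, asymptotics and uniqueness of travelling waves. For periodic $g$ the waves pulsate. Their asymptotics and uniqueness are due to Hamel \cite{Hamel} and Hamel and Roques \cite{HR}. Ren, Song and Yang \cite{RSYa,RSYb} gave probabilistic proofs on the line under logarithmic moment conditions.

It is natural to ask for the same theory when $g$ is random. A notion of random travelling wave was proposed by Matano and formalized by Shen \cite{Shen}. On the line, waves in non-periodic media were constructed by Nolen and Ryzhik \cite{NR} for ignition reactions, and by Zlato\v{s} \cite{Zl} and Nadin \cite{Nadin} for KPP reactions, among others. For a general ergodic $g$ in dimension $d\ge2$ we know of no existence or uniqueness theorem. The periodic arguments rest on a principal eigenfunction and a compact cell, and a random medium offers neither. This paper develops the theory in the plane for supercritical speeds.

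We first describe the model. Fix $0<g_-\le g_+$. Let $\Omega$ be the compact space of functions $g:\R^d\to[g_-,g_+]$ with a given Lipschitz bound, with the locally uniform topology. The environment $g$ has a law $\mathbf P$ on $\Omega$ that is invariant and ergodic under the shifts $\theta_yg=g(\cdot+y)$. Expectation over the environment is written $\mathbf E$. Given $g$, particles perform independent Brownian motions, and a particle at $x$ is replaced at rate $g(x)$ by $1+L$ particles. Thus $f(s)=\E s^{1+L}$. We assume throughout that
$$m:=\E L\in(0,\infty),\qquad \E(L\log^+L)<\infty .$$
The positions at time $t$ are $X_v(t)$, $v\in N_t$, and $\P_x$ is the law given $g$ of the process started from one particle at $x$. Put $V=mg$, $V_\pm=mg_\pm$ and $\cL=\frac12\Delta+V$. The semigroup generated by $\cL$ is $P_t\varphi(x)=\E_x\sum_{v\in N_t}\varphi(X_v(t))$.

Homogenization supplies a substitute for the principal eigenvalue. Let $e_\lambda(x)=e^{-\lambda\cdot x}$. There is a deterministic convex function $\gamma$ such that, for $\mathbf P$-a.e.\ $g$, all $\lambda\in\R^d$ and all $R>0$,
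\begin{equation}\label{hom}
\lim_{t\to\infty}\ \sup_{|x|\le Rt}\Big|\frac1t\log\big(e^{\lambda\cdot x}P_te_\lambda(x)\big)-\gamma(\lambda)\Big|=0 .
\end{equation}
This goes back to \cite{KRV,LS}. In this form it is \cite[Theorem 1]{AT} for the Hamiltonian $\frac12|\cdot+\lambda|^2+V$ and zero initial datum; convexity in $\lambda$ makes the null set independent of $\lambda$. Clearly $V_-\le\gamma(\lambda)-\frac12|\lambda|^2\le V_+$. For a unit vector $\mathbf e$, the critical speed is
$$\nu^*(\mathbf e)=\min_{r>0}\frac{\gamma(r\mathbf e)}{r}.$$
For a supercritical speed $\nu>\nu^*(\mathbf e)$ we set $\lambda(\mathbf e,\nu)=r\mathbf e$, where $r$ is the smallest positive root of $\gamma(r\mathbf e)=\nu r$.

Fronts in random media need not have bounded width \cite{CDS}, so we only prescribe their position to first order. A \emph{wave with direction $\mathbf e$ and speed $\nu$} is a solution $u$ of \eqref{KPP} on $\R\times\R^d$ such that, for every $\eps>0$, as $\rho:=|t|+|x|\to\infty$,
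\begin{equation}\label{wave}
u\to1\ \text{ on }\{x\cdot\mathbf e-\nu t\ge\eps\rho\},\qquad u\to0\ \text{ on }\{x\cdot\mathbf e-\nu t\le-\eps\rho\},
\end{equation}
uniformly on these sets. A \emph{stationary wave} is a random pair $(g,u)$, on any probability space, with the following properties: $g$ has law $\mathbf P$; $u$ is a.s.\ a wave for $g$; and for each $y$ there is a random time $T(y)$ such that $(\theta_yg,u(\cdot+T(y),\cdot+y))$ has the law of $(g,u)$. A pulsating wave translated by a uniform point of the period cell is an example. We do not assume that $u$ is a function of $g$.

A \emph{Bloch solution of slope $\lambda$} is a positive function $\phi\in C^2(\R^d)$ with
$$\cL\phi=\gamma(\lambda)\phi,\qquad \log\phi(x)=-\lambda\cdot x+o(|x|).$$
It defines an additive martingale $e^{-\gamma(\lambda)t}\sum_{v\in N_t}\phi(X_v(t))$, whose limit we denote by $W(\phi)$. Put
\begin{equation}\label{uphi}
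u_\phi(t,x)=\E_x\exp\big\{-e^{\gamma(\lambda)t}W(\phi)\big\}.
\end{equation}
The first theorem gives the form and the asymptotics of all supercritical waves.

\begin{thrm}\label{T1}
Let $d\ge1$. For $\mathbf P$-a.e.\ $g$ the following holds for all $\mathbf e$ and all $\nu>\nu^*(\mathbf e)$, with $\lambda=\lambda(\mathbf e,\nu)$. The map $\phi\mapsto u_\phi$ is a bijection from the Bloch solutions of slope $\lambda$ onto the waves with direction $\mathbf e$ and speed $\nu$. Moreover $\E_xW(\phi)=\phi(x)$ and, for every $\eps>0$,
\begin{equation}\label{asym}
1-u_\phi(t,x)\sim e^{\gamma(\lambda)t}\phi(x)\quad\text{as }\rho\to\infty,\text{ uniformly on }\{x\cdot\mathbf e-\nu t\ge\eps\rho\}.
\end{equation}
\end{thrm}

The main result concerns existence and uniqueness in the plane. It involves the compact convex set $K(\lambda)=\{\mu:\gamma(\mu)\le\gamma(\lambda)\}$.

\begin{thrm}\label{T2}
Let $d=2$. Fix $\mathbf e$ and $\nu>\nu^*(\mathbf e)$, put $\lambda=\lambda(\mathbf e,\nu)$, and consider waves with direction $\mathbf e$ and speed $\nu$.

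$\mathrm{(i)}$ There is at most one stationary wave up to time shift. More precisely, if one exists, there is a Bloch solution $\chi_\lambda$ with $\chi_\lambda(0)=1$, which is a measurable function of $g$, such that every stationary wave is a.s.\ a time shift of $u_{\chi_\lambda}$. For each $y$, almost surely,
$$u_{\chi_\lambda}(t,x+y;g)=u_{\chi_\lambda}(t-T(y),x;\theta_yg),\qquad T(y)=-\frac{\log\chi_\lambda(y;g)}{\gamma(\lambda)} .$$

$\mathrm{(ii)}$ If $\lambda$ is an extreme point of $K(\lambda)$, a stationary wave exists.

$\mathrm{(iii)}$ If $\lambda\in\partial K(\lambda)$ lies on no line segment contained in $\partial K(\lambda)$, then for a.e.\ $g$ every wave is a time shift of $u_{\chi_\lambda}$.

$\mathrm{(iv)}$ If $\lambda$ is an interior point of $K(\lambda)$, then for a.e.\ $g$ there is no wave.
\end{thrm}

The random wave is selected by deterministic initial data. Since the medium is not homogeneous, we keep the observer fixed and move the initial datum backwards.

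\begin{thrm}\label{T3}
In the setting of Theorem \ref{T2}$\mathrm{(ii)}$, let $u_0:\R\to[0,1]$ be continuous with $1-u_0(z)\sim e^{-|\lambda|z}$ as $z\to+\infty$. Put $\ell(t)=|\lambda|^{-1}\log P_te_\lambda(0)=\nu t+o(t)$. Let $u^{(t)}$ solve \eqref{KPP} on $(-t,\infty)\times\R^2$ with $u^{(t)}(-t,x)=u_0(x\cdot\mathbf e+\ell(t))$. Then, as $t\to\infty$, $u^{(t)}\to u_{\chi_\lambda}$ locally uniformly on $\R\times\R^2$, in $\mathbf P$-probability.
\end{thrm}

For isotropic media these results cover every supercritical speed. An example is a bounded Lipschitz function, bounded away from zero, of the distance to a Poisson point process.

\begin{cor}\label{C}
Let $d=2$ and let $\mathbf P$ be invariant under rotations. Put $r_0=\max\{|\mu|:\gamma(\mu)=\gamma(0)\}$ and $\bar\nu=\gamma(0)/r_0\in[\nu^*,\infty]$. Fix $\mathbf e$ and $\nu>\nu^*$. If $\nu\le\bar\nu$, then almost surely there is exactly one wave with direction $\mathbf e$ and speed $\nu$, up to time shift. It is stationary, satisfies \eqref{uphi} and \eqref{asym}, and is attracting in the sense of Theorem \ref{T3}. If $\nu>\bar\nu$, then almost surely there is no such wave.
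\end{cor}

The interval $(\nu^*,\bar\nu)$ is non-empty if, for instance, $g_+\le\frac65g_-$, because $(\nu^*)^2\le2V_+$ and $\bar\nu^2\ge V_-^2/(2(V_+-V_-))$.

\begin{remark}
If $d=1$, two Bloch solutions of the same slope $\lambda\ne0$ have a constant Wronskian that tends to zero at one end, so they are proportional. Theorem \ref{T1} therefore contains the supercritical asymptotics and uniqueness of \cite{RSYb}.
\end{remark}

\begin{remark}
We prove nothing at the critical speed $\nu=\nu^*(\mathbf e)$. We also leave open uniqueness for $d\ge3$, and existence when $\lambda$ is in the relative interior of a segment of $\partial K(\lambda)$.
\end{remark}

Several ingredients come from earlier work. Zlato\v{s} \cite{Zl} built fronts from solutions of the linearized equation. For constant $g$, Hamel and Nadirashvili \cite{HN} and Guo, Wang and Zhou \cite{GWZ} classified entire solutions, and the least linear majorant used in Section \ref{S3} appears in \cite{GWZ}. Logarithms of Bloch solutions are known as correctors or Busemann functions. Their construction at extreme slopes on an enlarged probability space is due to Cardaliaguet and Souganidis \cite{CS}; see \cite{DH} for first-passage percolation. Uniqueness and measurability are known for planar first-passage percolation \cite{AH} and for planar directed models \cite{BL,JRS1,JRS2}, where they rest on an ordering of paths.

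Our paths are neither directed nor simple. We prove uniqueness by applying a div-curl identity to the stream function of a Wronskian, the object behind the classical Moutard transformation (Proposition \ref{unique}). Stationarity is then removed by counting nodal domains, as in the Rad\'o--Kneser--Choquet theorem and its extension in \cite{AN}. Theorem \ref{T3} also needs a semiconvexity estimate in time, in the spirit of the Li--Yau and Hamilton inequalities (Lemma \ref{ratio}).

\section{Preliminaries}

In Sections 2 and 3 we fix $g\in\Omega$ for which \eqref{hom} holds. The letters $c,C$ denote positive constants that may change from line to line, and $B_R(x)$ is a ball, with $B_R=B_R(0)$.

\subsection{The nonlinear term}
The function $F(w)=1-w-f(1-w)$ is concave, positive on $(0,1)$, and has $F(0)=F(1)=0$ and $F'(0)=m$. Write $F(w)=mw(1-A(w))$. Then $A$ is continuous and non-decreasing, $A(0)=0$, $A\le1$, and $w=1-u$ solves
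\begin{equation}\label{weq}
(\partial_t-\cL)w=-VA(w)w,\qquad 0\le w\le1 .
\end{equation}
In particular $w(t)\le P_s\,w(t-s)$, where $w(t)=w(t,\cdot)$. The $L\log L$ condition is equivalent to $\int_0^1A(s)s^{-1}\,\mathrm ds<\infty$ (see \cite[Chapter I]{Athreya}). Hence, for every $c>0$,
\begin{equation}\label{dini}
\int_\R A\big(1\wedge\sigma e^{-c|t|}\big)\,\mathrm dt\quad\text{is finite for all }\sigma>0\text{ and tends to $0$ as }\sigma\downarrow0 .
\end{equation}

\begin{lemma}\label{growth}
There are $w_*,\kappa,c>0$ such that every solution of \eqref{weq} on $\R\times\R^d$ satisfies $w(t+s,x)\ge w_*\wedge ce^{\kappa s}w(t,x)$ for all $(t,x)$ and $s\ge1$.
\end{lemma}

\begin{proof}
Put $\kappa=V_-/4$ and choose $w_*>0$ with $A(w_*)\le\frac12$. Take $R$ such that the first Dirichlet eigenvalue of $-\frac12\Delta$ in $B_R(x)$ is $\kappa$, and let $\zeta$ be the eigenfunction with $\zeta(x)=\max\zeta=1$. By Harnack's inequality, $w(t+1)\ge cw(t,x)$ on $B_R(x)$. The function $\big(w_*\wedge ce^{\kappa(s-1)}w(t,x)\big)\zeta$ is a subsolution in this ball for $s\ge1$, so it stays below $w(t+s)$.
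\end{proof}

\subsection{Supersolutions of the linear equation}
By It\^o's formula and Fatou's lemma, a non-negative function with $(\partial_t-\cL)Z\ge0$ satisfies $P_sZ(t-s)\le Z(t)$. Equality holds for solutions of at most exponential growth.

\begin{lemma}\label{super}
$\mathrm{(i)}$ If $a>\gamma(\lambda)$, there is a positive $\psi\in C^2$ with $\cL\psi\le a\psi$ and $\log\psi(x)=-\lambda\cdot x+o(|x|)$.

$\mathrm{(ii)}$ The function $\gamma$ is even. For each $\lambda$ there is $R$ such that, if $\psi\in C^2$ satisfies $\cL\psi\le a\psi$ and $0<\psi(x)\le Ce^{-\lambda\cdot x+\eps|x|}$, then $\gamma(\lambda)\le a+R\eps$.
\end{lemma}

\begin{proof}
(i) Put $\psi=\int_0^\infty e^{-as}P_se_\lambda\,\mathrm ds$, so that $\cL\psi=a\psi-e_\lambda$. We have $1\le e^{\lambda\cdot x}P_se_\lambda(x)\le e^{Cs}$. Given $\delta>0$, \eqref{hom} improves the upper bound to $e^{(a+\gamma(\lambda))s/2}$ when $s\ge\delta|x|$ and $|x|$ is large. So $1/a\le e^{\lambda\cdot x}\psi(x)\le Ce^{C\delta|x|}$ for large $|x|$.

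(ii) The kernel $p_t(x,y)$ of $P_t$ is symmetric, and $\int_{B_1}p_t(x,y)\,\mathrm dy\le CP_t\psi(x)\le Ce^{at}\psi(x)$. Use this for $|x|\le Rt$ and the Gaussian bound on $p_t$ for $|x|>Rt$. If $R=R(\lambda)$ is large, we get for large $t$
$$\int_{B_1}P_te_{-\lambda}(y)\,\mathrm dy=\int e^{\lambda\cdot x}\int_{B_1}p_t(x,y)\,\mathrm dy\,\mathrm dx\le Ct^de^{(a+R\eps)t}+1 .$$
Since $\gamma>0$, \eqref{hom} gives $\gamma(-\lambda)\le a+R\eps$. Applying this to the functions in (i) yields $\gamma(-\lambda)\le\gamma(\lambda)$ for all $\lambda$. So $\gamma$ is even, and (ii) follows.
\end{proof}

\begin{lemma}\label{LemS}
Let $p\in\R^d$ and $\gamma(ap)<a$. For every small $\eta>0$ there is a function $S$ on $\R\times\R^d$ with $(\partial_t-\cL)S\ge\eta S$ and
\begin{equation}\label{Sb}
c\,e^{a(t-p\cdot x)+\eta\rho}\le S(t,x)\le C\,e^{a(t-p\cdot x)+3\sqrt d\,\eta\rho}.
\end{equation}
In particular $P_sS(t-s)\le e^{-\eta s}S(t)$.
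\end{lemma}

\begin{proof}
Let $(\mathbf e_j)$ be the standard basis. For small $\eta$ we have $\gamma<a-2\eta$ at the $2d$ points $ap\pm2\sqrt d\,\eta\,\mathbf e_j$. Let $\psi$ be the sum of the functions of Lemma \ref{super}(i) with these slopes and level $a-2\eta$. Take $S=(e^{(a+\eta)t}+e^{(a-\eta)t})\psi(x)$.
\end{proof}

\subsection{Three standard facts}
First, every non-negative solution of $\partial_th=\cL h$ on $\R\times\R^d$ has the form
\begin{equation}\label{choq}
h(t,x)=\int e^{bt}\phi(x)\,\mathcal M(\mathrm db,\mathrm d\phi),
\end{equation}
where $\mathcal M$ is a finite measure on the pairs $(b,\phi)$ with $b\in\R$, $\phi>0$, $\phi(0)=1$ and $\cL\phi=b\phi$. See \cite{KT,Pinch}. The reason is that Harnack's inequality gives $h(t-\tau,x)\le C_\tau h(t,x)$. So extremal solutions are eigenfunctions of the time shifts, and Choquet's theorem applies.

Second, suppose that $\phi>0$ and $\cL\phi=b(x)\phi$ on $\R^d$, with $|b|\le C$. Harnack's inequality and interior estimates bound $|\nabla\log\phi|$ uniformly, and the functions $\phi/\phi(0)$ form a precompact family in $C^1_{\rm loc}$.

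Third, a random function $\Phi$ with bounded stationary gradient satisfies $\Phi(x)=\mathbf E[\nabla\Phi(0)\,|\,\mathcal I]\cdot x+o(|x|)$ a.s., where $\mathcal I$ is the invariant $\sigma$-field. This is a consequence of the ergodic theorem.

\section{Proof of Theorem \ref{T1}}\label{S3}

Put $p=\mathbf e/\nu$ and $a_0=\gamma(\lambda)$, so that $\lambda=a_0p$. By the definition of $\lambda$ and convexity, there is $a_1\in(a_0,2a_0]$ such that
\begin{equation}\label{roots}
\gamma(bp)>b\ \text{ for all real }b<a_0,\qquad\gamma(ap)<a\ \text{ for }a\in(a_0,a_1].
\end{equation}
Below, $a\in(a_0,a_1]$, $\vartheta=a/a_0-1\in(0,1]$, and $S$ is given by Lemma \ref{LemS} for a small $\eta$. We consider positive solutions of $\partial_tH=\cL H$ that satisfy
\begin{equation}\label{Hb}
H(t,x)\le C_0\,e^{a_0(t-p\cdot x)+\eta\rho/4}.
\end{equation}
An example is $e^{a_0t}\phi(x)$, where $\phi$ is a Bloch solution of slope $\lambda$. By \eqref{Sb}, the bound \eqref{Hb} implies
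\begin{equation}\label{HS}
H^{1+\vartheta}\le M_0\,e^{-\eta|t|/2}S,
\end{equation}
where $M_0$ depends on $H$ only through $C_0$.

\begin{lemma}\label{barrier}
Given $C_0$ and $\delta>0$, the following holds for all large $M$. Let $H$ be a positive solution satisfying \eqref{Hb} on $[t_0,t_1]\times\R^d$, let $w$ solve \eqref{weq} there, and let $\beta\in(0,1]$. If $w\ge\beta H-MS$ at time $t_0$, then $w\ge\beta e^{-\delta}H-MS$ on $[t_0,t_1]\times\R^d$.
\end{lemma}

\begin{proof}
Let $M\ge M_0$ and $\sigma(t)=(M_0e^{-\eta|t|/2}/M)^{1/\vartheta}\le1$. By \eqref{HS}, $H\le\sigma(t)$ wherever $H>MS$. Put $\alpha=V_+A(\sigma)$. By \eqref{dini}, $\int_\R\alpha\le\delta$ for large $M$. Define
$$\underline w=\beta H\exp\Big\{-\int_{-\infty}^t\alpha\Big\}-MS .$$
Where $\underline w>0$, we have $\underline w\le H\le\sigma$ and $(\partial_t-\cL)\underline w\le-\alpha\underline w\le-VA(\underline w)\underline w$. So $\underline w^+$ is a bounded subsolution of \eqref{weq}. It lies below $w$ at time $t_0$, and hence afterwards.
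\end{proof}

\begin{lemma}\label{repr}
Let $\phi$ be a Bloch solution of slope $\lambda$ and $h=e^{a_0t}\phi$. Let $w\le h$ solve \eqref{weq} on $\R\times\R^d$, and suppose that $P_sw(t-s)\to h(t)$ pointwise as $s\to\infty$, for each $t$. Then $1-w=u_\phi$. The convergence hypothesis holds if for each $\delta>0$ there is $M$ with $w\ge e^{-\delta}h-MS$.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and write $w_v=w(t-s,X_v(s))$ and $h_v=h(t-s,X_v(s))$ for $v\in N_s$. As $s\to\infty$, $\sum h_v\to e^{a_0t}W(\phi)$ a.s., and
$$\E_x\sum|h_v-w_v|=h(t,x)-P_sw(t-s)(x)\to0 .$$
Since $w^2\le h^{1+\vartheta}\le M_0S$, we also have $\E_x\sum w_v^2\le M_0e^{-\eta s}S(t,x)\to0$. Therefore $\prod(1-w_v)\to\exp\{-e^{a_0t}W(\phi)\}$ in probability. By McKean's formula the product has mean $1-w(t,x)$, which proves the first claim. The second follows from $P_sh(t-s)=h(t)$ and $P_sS(t-s)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
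Step 1 constructs a wave from a Bloch solution. Steps 2--4 prove the converse.

\textbf{Step 1} Let $\phi$ be a Bloch solution of slope $\lambda$ and $h=e^{a_0t}\phi$. Solve \eqref{weq} from time $-n$ with datum $1\wedge h(-n)$, and let $w$ be a locally uniform subsequential limit as $n\to\infty$. By \eqref{HS}, $1\wedge h\ge h-M_0S$. So Lemma \ref{barrier} gives, for every small $\eta$ and every $\delta>0$, a constant $M$ with
$$e^{-\delta}h-MS\le w\le h .$$
By Lemma \ref{repr}, $1-w=u_\phi$. If $\eta$ is small compared with $\eps$, then \eqref{Sb} shows that $S/h\to0$ as $\rho\to\infty$ on $\{p\cdot x-t\ge\eps\rho\}$. This proves \eqref{asym} and the first limit in \eqref{wave}. In particular
\begin{equation}\label{recover}
\phi(x)=\lim_{t\to-\infty}e^{-a_0t}(1-u_\phi(t,x))=\E_xW(\phi),
\end{equation}
by monotone convergence. So $\phi\mapsto u_\phi$ is injective.

For the second limit in \eqref{wave}, let $\eps'>0$. By \eqref{asym} and positivity, $w(p\cdot x-\eps'|x|,x)\ge ce^{-2a_0\eps'|x|}$ for all $x$. Choose $\eps'<\kappa\eps/(2a_0)$. Lemma \ref{growth} then gives $w\ge w_*$ on $\{t-p\cdot x\ge\eps\rho\}$ for large $\rho$. This holds for every $\eps$. Hence any limit of translates of $w$ along a sequence tending to infinity in such a region is an entire solution, for some environment in $\Omega$, that is bounded below by $w_*$. Comparison with $y'=g_-F(y)$ shows that this limit is $1$.

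\textbf{Step 2} Now let $u=1-w$ be any wave with direction $\mathbf e$ and speed $\nu$. We show that $w$ lies below a solution of the linear equation. Let
$$D=\{(t,x):p\cdot x-t\ge\eta\rho/a\}.$$
For $(t,x)\in D$ put $s=(p\cdot x-t)/2$. By \eqref{wave}, $w(t+s,x)<w_*$ when $\rho$ is large. Lemma \ref{growth} gives $w(t,x)\le Ce^{-\kappa s}\le Ce^{-c|t|}$ on $D$. With these constants, put $\alpha(t)=V_+A(1\wedge Ce^{-c|t|})$. It is integrable by \eqref{dini}. So $\widetilde w=w\exp\{\int_{-\infty}^t\alpha\}$ is bounded, and
$$(\partial_t-\cL)\widetilde w=(\alpha-VA(w))\widetilde w\ge-C\mathbf 1_{D^c}.$$
By \eqref{Sb}, $S\ge c$ on $D^c$. Thus $Z=\widetilde w+MS$ satisfies $(\partial_t-\cL)Z\ge0$ and $Z\ge w$ when $M$ is large.

The functions $P_sw(t-s)$ increase with $s$ and are bounded by $Z(t)$. Their limit $h(t)$ solves $\partial_th=\cL h$, does not depend on $\eta$, and satisfies $w\le h\le C(1+S)$. Since $\eta$ is arbitrarily small, \eqref{Sb} gives
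\begin{equation}\label{onfront}
h(p\cdot x,x)\le C_\eps e^{\eps|x|}\quad\text{for every }\eps>0 .
\end{equation}

\textbf{Step 3} Represent $h$ by \eqref{choq}. We show that $b=a_0$ for $\mathcal M$-a.e.\ $(b,\phi)$.

Let $b_0$ be in the support of the first marginal of $\mathcal M$, and put $\psi=\int_{|b-b_0|\le\eps}\phi\,\mathrm d\mathcal M>0$. Then $\cL\psi\le(b_0+\eps)\psi$, and \eqref{onfront} gives
$$\psi(x)\le C_\eps\exp\{-b_0\,p\cdot x+\eps(1+|p|)|x|\}.$$
Apply Lemma \ref{super}(ii) and let $\eps\to0$. We get $\gamma(b_0p)\le b_0$, so $b_0\ge a_0$ by \eqref{roots}.

Next let $a\in(a_0,a_1]$ and write $h=h_-+h_+$, where $h_+$ is the contribution of $\{b\ge a\}$. If $t\le p\cdot x$, then by \eqref{onfront} and \eqref{Sb},
$$h_+(t,x)\le e^{a(t-p\cdot x)}h_+(p\cdot x,x)\le CS(t,x).$$
If $t>p\cdot x$, then $1\le CS(t,x)$. So $w\le1\wedge h\le h_-+CS$ everywhere. Apply $P_s$ to this inequality at time $t-s$ and let $s\to\infty$. This gives $h\le h_-$, that is, $h_+=0$. Now let $a\downarrow a_0$.

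\textbf{Step 4} We have shown that $h=e^{a_0t}\phi(x)$ with $\phi>0$ and $\cL\phi=a_0\phi$. By \eqref{onfront}, $\log\phi(x)\le-\lambda\cdot x+o(|x|)$. By \eqref{wave}, $h\ge w\ge\frac12$ at the point $(p\cdot x+\eps|x|,x)$ for large $|x|$, which gives the matching lower bound. So $\phi$ is a Bloch solution of slope $\lambda$, and $u=u_\phi$ by Lemma \ref{repr}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

From now on $d=2$. A \emph{stationary Bloch solution} is a random Bloch solution $\phi$ with $\phi(0)=1$, possibly defined on an enlarged probability space, such that $(g,\nabla\log\phi)$ is a stationary random field.

\subsection{Uniqueness of stationary Bloch solutions}

\begin{prop}\label{unique}
For each $\lambda\ne0$ there is at most one stationary Bloch solution of slope $\lambda$. If it exists, it is a measurable function $\chi_\lambda$ of $g$.
\end{prop}

\begin{proof}
Take two stationary Bloch solutions $\phi_1,\phi_2$ of slope $\lambda$, and couple them so that they are independent given $g$. Then $(g,\nabla\log\phi_1,\nabla\log\phi_2)$ is stationary. We show that $\phi_1=\phi_2$ a.s. Applied to two copies of one solution, this shows that its conditional law given $g$ is a point mass. So both claims follow.

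\textbf{Step 1} Put $r=\log(\phi_1/\phi_2)$, $G=\nabla\log(\phi_1\phi_2)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The fields $\nabla r$ and $G$ are bounded and stationary, and $r(x)=o(|x|)$. The field $\phi_1\phi_2\nabla r=\phi_2\nabla\phi_1-\phi_1\nabla\phi_2$ has zero divergence. So there is $k\in C^2(\R^2)$ with
\begin{equation}\label{stream}
\nabla k=\phi_1\phi_2\nabla^\perp r,\qquad\text{and hence}\qquad\operatorname{div}\big((\phi_1\phi_2)^{-1}\nabla k\big)=0 .
\end{equation}
Since $\lambda\ne0$, $|\nabla k|$ decays exponentially along every half-strip in the direction $\lambda$. We can therefore fix the additive constant so that $k(x+s\lambda)\to0$ as $s\to\infty$, for every $x$. Then
$$Y(x):=\frac{k(x)}{(\phi_1\phi_2)(x)}=-\int_0^\infty\frac{(\phi_1\phi_2)(x+s\lambda)}{(\phi_1\phi_2)(x)}\,\lambda\cdot\nabla^\perp r(x+s\lambda)\,\mathrm ds$$
is stationary, jointly with $\nabla r$ and $G$. It satisfies $\nabla Y=\nabla^\perp r-YG$.

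\textbf{Step 2} For $\eps>0$ let $q=\log(\phi_1\phi_2)+\log(\eps+Y^+)$. Almost everywhere,
$$\nabla q=\mathbf 1_{\{Y\le0\}}G+\mathbf 1_{\{Y>0\}}\frac{\eps G+\nabla^\perp r}{\eps+Y},$$
and the right side is a bounded stationary field. Let $\zeta\in C_c^\infty(\R^2)$ have integral $1$ and put $\zeta_R=\zeta(\cdot/R)$. By stationarity and integration by parts,
$$\mathbf E[\nabla^\perp r\cdot\nabla q]=R^{-2}\,\mathbf E\int\zeta_R\,\nabla^\perp r\cdot\nabla q\,\mathrm dx=-R^{-2}\,\mathbf E\int r\,\nabla^\perp\zeta_R\cdot\nabla q\,\mathrm dx .$$
Here and below, a field inside an expectation with no spatial integral is evaluated at $0$. Since $|r(x)|\le C|x|$ and $r(x)=o(|x|)$, the last term tends to $0$ as $R\to\infty$. So $\mathbf E[\nabla^\perp r\cdot\nabla q]=0$. Letting $\eps\downarrow0$, by monotone and dominated convergence,
\begin{equation}\label{key}
\mathbf E\Big[\frac{|\nabla r|^2}{Y}\,;\,Y>0\Big]=-\mathbf E\big[G\cdot\nabla^\perp r\,;\,Y\le0\big]<\infty .
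\end{equation}

\textbf{Step 3} By \eqref{key}, \eqref{stream} and Fubini's theorem, $\mathbf 1_{\{k>0\}}|\nabla k|^2/k$ is a.s.\ locally integrable on $\R^2$. Suppose that $\{k>0\}$ is neither empty nor the whole plane. Then it contains an open disc with a zero of $k$ on its boundary. By \eqref{stream} and Hopf's lemma, $\nabla k\ne0$ at this zero. Using $k$ as a local coordinate there, we see that the integral of $\mathbf 1_{\{k>0\}}|\nabla k|^2/k$ diverges. Hence, almost surely, either $k>0$ everywhere or $k\le0$ everywhere.

The first alternative is a shift-invariant event. If it had positive probability, we could condition on it without losing stationarity. The right side of \eqref{key} would then vanish. This would give $\nabla r=0$ and so $k=0$, a contradiction. Thus $k\le0$ a.s. Exchanging $\phi_1$ and $\phi_2$ changes the sign of $k$, so $k=0$. By \eqref{stream}, $r$ is constant, and $r(0)=0$.
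\end{proof}

\subsection{Existence and continuity}
The use of extreme points in the next two proofs follows \cite{CS}.

\begin{lemma}\label{compact}
Let $\lambda\ne0$ be an extreme point of $K(\lambda)$. Let $\phi_n>0$ be measurable functions of $g$ such that $(g,\nabla\log\phi_n)$ is stationary and $\mathbf E\nabla\log\phi_n(0)\to-\lambda$. Suppose that $\cL\phi_n=b_n(x)\phi_n$ with $|b_n|\le C$ and that, in probability, $b_n-b_n(0)\to0$ locally uniformly and $(b_n(0)-\gamma(\lambda))^+\to0$. Then $\chi_\lambda$ exists, and $\phi_n/\phi_n(0)\to\chi_\lambda$ in $C^1_{\rm loc}$ in probability.
\end{lemma}

\begin{proof}
The triples $(g,\phi_n/\phi_n(0),b_n(0))$ take values in a compact set. Let $(g,\phi,b)$ be a subsequential limit in law. Then $\cL\phi=b\phi$ with $b\le\gamma(\lambda)$, the field $(g,\nabla\log\phi)$ is stationary, and $\mathbf E\nabla\log\phi(0)=-\lambda$. So $\log\phi(x)=-\lambda'\cdot x+o(|x|)$ for a random vector $\lambda'$ with mean $\lambda$. By Lemma \ref{super}(ii), $\gamma(\lambda')\le b\le\gamma(\lambda)$, so $\lambda'\in K(\lambda)$. Since $\lambda$ is extreme, $\lambda'=\lambda$ and $b=\gamma(\lambda)$ a.s.

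Thus $\phi$ is a stationary Bloch solution, and $\phi=\chi_\lambda(\cdot\,;g)$ by Proposition \ref{unique}. So $(g,\phi_n/\phi_n(0))$ converges in law to $(g,\chi_\lambda)$. Approximating $g\mapsto\chi_\lambda$ in probability by continuous maps upgrades this to convergence in probability.
\end{proof}

\begin{prop}\label{exist}
If $\lambda\ne0$ is an extreme point of $K(\lambda)$, then $\chi_\lambda$ exists.
\end{prop}

\begin{proof}
For $\delta>0$ the equation
$$\delta v=\tfrac12\Delta v+\tfrac12|\nabla v-\lambda|^2+V$$
has a unique bounded solution $v_\delta$ (see, e.g., \cite{LS}). It is $C^2$ and stationary, and $0\le\delta v_\delta\le\frac12|\lambda|^2+V_+$. The function $\phi_\delta=e^{v_\delta}e_\lambda$ solves $\cL\phi_\delta=\delta v_\delta\phi_\delta$. So $|\nabla v_\delta|\le C$ uniformly in $\delta$, and $\mathbf E\nabla\log\phi_\delta(0)=-\lambda$. To apply Lemma \ref{compact}, it remains to check that $\limsup_{\delta\to0}\delta v_\delta(0)\le\gamma(\lambda)$ a.s.

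Let $a>\gamma(\lambda)$. Let $\psi$ be the sum of the functions of Lemma \ref{super}(i) with level $a$ and slopes $\lambda\pm\eta\mathbf e_j$, for a small $\eta$. Then $z=\log\psi+\lambda\cdot x$ tends to $+\infty$ at infinity, and $\frac12\Delta z+\frac12|\nabla z-\lambda|^2+V\le a$. At a maximum point of $v_\delta-z$ we get $\delta v_\delta\le a$. Hence $\delta v_\delta(0)\le a+\delta(z(0)-\min z)$.
\end{proof}

\subsection{Uniqueness without stationarity}
Let $K=K(\lambda)$ have non-empty interior. Since $\gamma$ is even, $0$ is an interior point. Every $\mu\in\partial K$ satisfies $\gamma(\mu)=\gamma(\lambda)$ and $K(\mu)=K$. So $\chi_\mu$ exists for every extreme point $\mu$ of $K$. Fix a countable dense subset $\mathcal E$ of the extreme points. For a.e.\ $g$, all the $\chi_\mu$ with $\mu\in\mathcal E$ are Bloch solutions.

For three points of the plane write $[z_1,z_2,z_3]=\det(z_2-z_1,z_3-z_1)$. Call three distinct points of $\partial K$ \emph{admissible} if none of the three chords joining them is contained in $\partial K$. Such points are not collinear.

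\begin{lemma}\label{three}
For a.e.\ $g$ the following holds. If $\phi_1,\phi_2,\phi_3$ are Bloch solutions with admissible slopes $\lambda_1,\lambda_2,\lambda_3\in\partial K$, then
$$J(x)=[\nabla\log\phi_1(x),\nabla\log\phi_2(x),\nabla\log\phi_3(x)]$$
is non-zero for every $x$ and has the sign of $[\lambda_1,\lambda_2,\lambda_3]$.
\end{lemma}

\begin{proof}
Suppose that $J(x_0)=0$. Then some non-trivial combination $\varphi=\sum c_i\phi_i$ vanishes at $x_0$ together with its gradient. The set $I=\{i:c_i\ne0\}$ has two or three elements. We count the components of $\{\varphi\ne0\}$.

Call a unit vector $\xi$ a tie if $\max_{i\in I}(-\lambda_i\cdot\xi)$ is attained by two indices. There are $|I|$ ties. At a tie this maximum is strictly less than $\max_{\mu\in K}(-\mu\cdot\xi)$, since otherwise a chord would lie in $\partial K$. So it is less than $-\mu\cdot\xi$ for some $\mu\in\mathcal E$. Let $\psi$ be the sum over the ties of the corresponding $\chi_\mu$. Then $\varphi/\psi\to0$ at infinity within narrow open cones around the ties.

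The rest of the plane consists of $|I|$ closed cones. In each of them one term $c_i\phi_i$ dominates, so $\varphi$ has a constant strict sign there outside a large disc. At most three components of $\{\varphi\ne0\}$ meet these truncated cones, and they are unbounded. On any other component, $\varphi/\psi$ would vanish on the boundary and at infinity. The maximum principle excludes this, because $\operatorname{div}(\psi^2\nabla(\varphi/\psi))=0$. So there are at most three components, and all are unbounded.

By the theorem of Hartman and Wintner \cite{HW}, the zero set of $\varphi$ divides a neighbourhood of the critical zero $x_0$ into at least four sectors, on which the sign of $\varphi$ alternates. Two of these sectors belong to the same component. Joining them within that component gives a Jordan curve through $x_0$ that encloses a sector of the opposite sign. The component of that sector is bounded, a contradiction.

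So $J$ never vanishes and has constant sign. It is the Jacobian of the map $(\log(\phi_2/\phi_1),\log(\phi_3/\phi_1))$. This map differs by $o(|x|)$ from a linear map with determinant $[\lambda_1,\lambda_2,\lambda_3]\ne0$. The two maps have the same Brouwer degree at $0$ on a large disc, which gives the sign of $J$.
\end{proof}

\begin{prop}\label{quenched}
Let $\lambda\ne0$ be a point of $\partial K(\lambda)$ that lies on no segment contained in $\partial K(\lambda)$. Then $\chi_\lambda$ exists and, for a.e.\ $g$, every Bloch solution of slope $\lambda$ is a multiple of $\chi_\lambda$.
\end{prop}

\begin{proof}
The set $K=K(\lambda)$ contains the segment from $-\lambda$ to $\lambda$, so the hypothesis forces it to have non-empty interior. The point $\lambda$ is extreme. An open arc of $\partial K$ without extreme points is a segment. So there are extreme points $\lambda_n^+$ and $\lambda_n^-$, different from $\lambda$, that converge to $\lambda$ from its two sides on $\partial K$.

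For $\mu\in\partial K\setminus\{\lambda\}$, the chord from $\mu$ to $\lambda$ meets the interior of $K$. The same holds if $\lambda$ is replaced by a nearby point. Choose an extreme point $\mu_1\ne\lambda$, and then an extreme point $\mu_2\ne\lambda$ close enough to $\lambda$ that $(\mu_1,\mu_2,\lambda)$ is admissible. For large $n$ the triples $(\mu_i,\lambda_n^\pm,\lambda)$ are admissible. The signs of $[\mu_i,\lambda_n^+,\lambda]$ and $[\mu_i,\lambda_n^-,\lambda]$ are then opposite and independent of $n$. By Lemma \ref{compact}, after passing to a subsequence, $\chi_{\lambda_n^\pm}\to\chi_\lambda$ in $C^1_{\rm loc}$ a.s.

Fix $g$ for which this convergence and Lemma \ref{three} hold. Let $\phi$ be any Bloch solution of slope $\lambda$, and fix $x$. Write $z=\nabla\log\phi(x)$ and $z(\mu)=\nabla\log\chi_\mu(x)$. By Lemma \ref{three}, $[z(\mu_i),z(\lambda_n^+),z]$ and $[z(\mu_i),z(\lambda_n^-),z]$ have opposite signs. They have the same limit, so
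$$[z(\mu_i),z(\lambda),z]=0,\qquad i=1,2 .$$
By Lemma \ref{three} again, $z(\mu_1)$, $z(\mu_2)$ and $z(\lambda)$ are not collinear. Hence $z=z(\lambda)$. As $x$ was arbitrary, $\phi/\chi_\lambda$ is constant.
\end{proof}

\subsection{From Bloch solutions to waves}

\begin{proof}[Proof of Theorem \ref{T2}]
Multiplying $\phi$ by a constant shifts $u_\phi$ in time. If $\phi$ is a stationary Bloch solution, then $(g,u_\phi)$ is a stationary wave with $T(y)=-\gamma(\lambda)^{-1}\log\phi(y)$. Conversely, let $(g,u)$ be a stationary wave. By Theorem \ref{T1}, $u=u_\phi$ with $\phi$ given by \eqref{recover}. The same formula applied to $u(\cdot+T(y),\cdot+y)$ gives a multiple of $\phi(\cdot+y)$. So $\phi/\phi(0)$ is a stationary Bloch solution. Parts (i), (ii) and (iii) now follow from Theorem \ref{T1} and Propositions \ref{unique}, \ref{exist} and \ref{quenched} respectively.

For (iv), choose finitely many extreme points $\mu_j$ of $K(\lambda)$ whose convex hull contains $\lambda$ in its interior. Put $\psi=\sum_j\chi_{\mu_j}$, so that $\cL\psi=\gamma(\lambda)\psi$. If $\phi$ were a Bloch solution of slope $\lambda$, then $\phi/\psi$ would be positive and tend to $0$ at infinity. This contradicts the maximum principle. By Theorem \ref{T1} there is no wave.
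\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The function $\gamma$ is radial. It is constant on $\{|\mu|\le r_0\}$ and strictly increasing in $|\mu|$ beyond $r_0$. If $\nu\le\bar\nu$, then $|\lambda|\ge r_0$ and $K(\lambda)$ is the closed disc of radius $|\lambda|$. So Theorem \ref{T2}(ii),(iii) and Theorem \ref{T3} apply. If $\nu>\bar\nu$, then $|\lambda|=\gamma(0)/\nu<r_0$ and Theorem \ref{T2}(iv) applies.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Write $U(t,x)=P_te_\lambda(x)$, $v=\log U$ and $q=\partial_tv$. We keep the notation $a_0,p,\eta,S$ of Section \ref{S3}. The first task is to differentiate \eqref{hom} in time.

\begin{lemma}\label{ratio}
There is $C$ such that $\partial_t^2v\ge-C/t$ for all $t\ge2$, all $x$ and all $g\in\Omega$. Consequently, for a.e.\ $g$ and every $R$, $\sup_{|x|\le Rt}|q(t,x)-\gamma(\lambda)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
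Since $\partial_tU=P_t\cL e_\lambda$, we have $0\le q\le C_1:=\frac12|\lambda|^2+V_+$. Together with Harnack's inequality, this shows that the values of $U$ at points within unit distance of each other are comparable for $t\ge1$. The time derivatives of $U$ solve the same equation as $U$. By interior Schauder estimates, for $t\ge2$ the field $\nabla v$ is bounded and Lipschitz in $(t,x)$, and $z=\partial_tq$ is bounded. Let $\mathcal D=\partial_t-\frac12\Delta-\nabla v\cdot\nabla$. Differentiating $\partial_tv=\frac12\Delta v+\frac12|\nabla v|^2+V$ in $t$ gives
$$\mathcal Dq=0,\qquad\mathcal Dz=|\nabla q|^2 .$$

Fix $t\ge5$ and $x$. Put $Q=(t-3,t-1)\times B_2(x)$ and $\sigma=\sup_{B_1(x)}|z(t-1,\cdot)|$. We claim that
\begin{equation}\label{poinc}
\sigma\le C\inf_{c\in\R}\|q-c\|_{L^2(Q)}\le C\|\nabla q\|_{L^2(Q)} .
\end{equation}
The first inequality is the interior estimate for the solution $q-c$. For the second, let $\bar q(s)$ be the average of $q(s,\cdot)$ against a smooth probability density supported in $B_2(x)$. The Poincar\'e inequality bounds $\|q(s)-\bar q(s)\|_{L^2(B_2(x))}$ by $C\|\nabla q(s)\|_{L^2(B_2(x))}$. The equation $\mathcal Dq=0$ and an integration by parts bound $|\bar q'(s)|$ by the same quantity. This proves \eqref{poinc}.

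Let $\omega(s)=\sup_yz^-(s,y)$, and write $\omega=\omega(t-3)$. The bounded function $z+\omega$ is non-negative at time $t-3$ and satisfies $\mathcal D(z+\omega)=|\nabla q|^2$, so it stays non-negative. Since the drift is bounded, the fundamental solution of $\mathcal D$ has a Gaussian lower bound. Duhamel's formula therefore gives
$$z(t,x)+\omega\ge c\int_Q|\nabla q|^2\ge c\sigma^2,\qquad z(t,x)+\omega\ge c\inf_{B_1(x)}\big(z(t-1,\cdot)+\omega\big)\ge c(\omega-\sigma).$$
Use the first bound if $\sigma\ge\omega/2$ and the second otherwise. As $\omega$ is bounded, $z(t,x)+\omega\ge c\omega^2$ in both cases. So $\omega(t)\le(\omega(t-3)-c\,\omega(t-3)^2)^+$, which implies $\omega(t)\le C/t$.

For $0<\delta<\frac12$ and large $t$ it follows that
$$\frac{v(t,x)-v((1-\delta)t,x)}{\delta t}-C\delta\le q(t,x)\le\frac{v((1+\delta)t,x)-v(t,x)}{\delta t}+C\delta .$$
By \eqref{hom}, both quotients tend to $\gamma(\lambda)$ uniformly on $|x|\le Rt$. Let $\delta\to0$.
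\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1} For fixed $t$, the field $v(t,x)+\lambda\cdot x$ is bounded and stationary, so $\mathbf E\nabla v(t,0)=-\lambda$. Also $\cL U=qU$. By Lemmas \ref{ratio} and \ref{compact},
$$\Phi_t(x):=\log\frac{U(t,x)}{U(t,0)\chi_\lambda(x)}$$
tends to $0$ in $C^1_{\rm loc}$ in probability. Its gradient is bounded and stationary, so $\mathbf E|\nabla\Phi_t(0)|^3\to0$. By Morrey's inequality,
$$\eps_t:=\sup_{x\ne0}\frac{|\Phi_t(x)|}{|x|}\le C\sup_{R>0}\Big(\frac1{|B_R|}\int_{B_R}|\nabla\Phi_t|^3\Big)^{1/3}.$$
Wiener's maximal ergodic inequality now shows that $\eps_t\to0$ in probability. It suffices to prove that $u^{(t)}\to u_{\chi_\lambda}$ a.s.\ along any sequence $t\to\infty$ on which $\eps_t\to0$ a.s. Fix such a sequence and a typical $g$.

\textbf{Step 2} Put $H_t(s,x)=U(t+s,x)/U(t,0)$ for $|s|\le t$. By Step 1 and Lemma \ref{ratio}, $H_t\to h:=e^{a_0s}\chi_\lambda(x)$ locally uniformly. We claim that for large $t$,
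\begin{equation}\label{unif}
\log H_t(s,x)\le a_0s-\lambda\cdot x+\tfrac\eta4(|s|+|x|)+C,\qquad|s|\le t,\ x\in\R^2,
\end{equation}
with $C$ independent of $t$. We use the bounds $0\le v(s,x)+\lambda\cdot x\le C_1s$ and distinguish three cases.

If $|x|>Rt$, where $R=4(2C_1+a_0)/\eta$, these bounds give \eqref{unif} directly.

If $s\le-(1-\delta)t$, we use in addition that $v(t,0)\ge(a_0-\delta)t$ for large $t$. We get $\log H_t\le a_0s-\lambda\cdot x+(C_1+1)\delta t$. This gives \eqref{unif} if $\delta$ is fixed small enough.

If $|x|\le Rt$ and $s\ge-(1-\delta)t$, Lemma \ref{ratio} gives $v(t+s,x)-v(t,x)\le a_0s+\eta|s|/4$ for large $t$. Also
$$v(t,x)-v(t,0)\le\log\chi_\lambda(x)+\eps_t|x|\le-\lambda\cdot x+\tfrac\eta4|x|+C .$$
This proves \eqref{unif}. So the functions $H_t$ satisfy \eqref{Hb} and \eqref{HS} with constants independent of $t$.

\textbf{Step 3} Let $w_t=1-u^{(t)}$ and $\delta>0$. We have $H_t(-t,x)=e^{-|\lambda|(x\cdot\mathbf e+\ell(t))}$. By the assumption on $u_0$, there is $c_\delta>0$ such that, at time $-t$, the ratio $w_t/H_t$ lies in $[e^{-\delta},e^\delta]$ wherever $H_t\le c_\delta$. Where $H_t>c_\delta$, \eqref{HS} bounds both $1$ and $H_t$ by a multiple of $S$. So, for a large $M$ independent of $t$,
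$$e^{-\delta}H_t-MS\le w_t\le e^\delta H_t+MS\quad\text{at time }-t .$$
Apply Lemma \ref{barrier} to the lower bound, and $w_t(s)\le P_{t+s}w_t(-t)$ to the upper bound. For $|s|\le t$ this gives
$$e^{-2\delta}H_t(s)-MS(s)\le w_t(s)\le e^\delta H_t(s)+Me^{-\eta(t+s)}S(s).$$
By parabolic estimates, the family $(w_t)$ is precompact for locally uniform convergence. Every limit $w$ solves \eqref{weq} on $\R\times\R^2$ and satisfies $e^{-2\delta}h-MS\le w\le h$ for every $\delta>0$, with $M=M(\delta)$. By Lemma \ref{repr}, $1-w=u_{\chi_\lambda}$.
\end{proof}

\end{document}
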